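\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frd}{{\mathfrak d}}
\newcommand{\frsl}{{\mathfrak{sl}}}
\newcommand{\ptriple}[1]{\boldsymbol{(}#1\boldsymbol{)}}
\newcommand{\form}[2]{\langle #1\vert #2\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dic}{Dic}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Dicyclic ternary algebras and $BC_1$-gradings]{Dicyclic ternary algebras and $BC_1$-graded Lie algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


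\begin{abstract}
A short proof is given of the theorem of Elduque and Okubo that a dicyclic ternary algebra with a suitable distinguished element yields a $BC_1$-graded Lie algebra of type $C_1$ and a $J$-ternary algebra. The grading is found by comparing eigenvalues with degrees modulo $6$, and the $J$-ternary axioms are then obtained from the Leibniz rule.
\end{abstract}

\maketitle

\section{Introduction}

Many nonassociative systems arise as coordinates of Lie algebras that contain a copy of $\frsl_2$. If only adjoint and trivial modules occur, the coordinates form a Jordan algebra \cite{Tits62}. If the two-dimensional module is allowed too, the Lie algebra is said to be $BC_1$-graded of type $C_1$, and its coordinates form a $J$-ternary algebra \cite{Allison76}, \cite{Hein75}.

Elduque and Okubo \cite{EO} retained from this $SL_2$-symmetry only the action of a finite subgroup, the dicyclic group $\Dic_3$ of order $12$. The coordinates are then the \emph{dicyclic ternary algebras} $A=A_0\oplus A_1$, each of which determines a Lie algebra $\frg(A)$. Their main result, by which we mean \cite[Theorem 6.6 and Corollary 6.7]{EO}, recovers $\frsl_2$ from a single element. It asserts that if $e\in A_0$ satisfies
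\begin{equation}\label{eq:unit}
\{e,e,a\}=-2a,\qquad \{e,e,x\}=x,\qquad \{x,e,e\}=0
\end{equation}
for all $a\in A_0$ and $x\in A_1$, then $\frg(A)$ is $BC_1$-graded of type $C_1$, and explicit operations make $(A_0,A_1)$ a $J$-ternary algebra.

\smallskip

The purpose of this note is to give a simpler proof of both assertions, under the same hypotheses.

The proof in \cite{EO}, which is the only one we know of, has two stages. First, four lemmas \cite[Lemmas 6.2--6.5]{EO} use the defining identities of $A$ to show that several products vanish, and to construct enough elements of the centralizer of $\frsl_2$. Second, the general coordinatization of $BC_1$-graded Lie algebras is invoked \cite[Lemma 2.1, Theorems 2.2 and 2.4]{EO}. This requires the invariant bilinear maps between $\frsl_2$-modules, an intermediate system of identities, and the translation of that system into the $J$-ternary axioms. The recent account of the coordinatization in \cite[Section 2]{CE} takes the same route. For the Lie algebras of special Freudenthal-Kantor triple systems, the $BC_1$-grading is also obtained by matrix computations in \cite[Section 2]{KO}.

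Here the defining identities of $A$ serve only to show that $\frg(A)$ is a Lie algebra. The main observation is that $\frg(A)$ is graded by $\bZ_6$, and that \eqref{eq:unit} lifts this to a grading by $\bZ$ with five components. All the vanishing statements are then a matter of degrees, and the single operator $1-\frac12\ad E\ad F$ projects the zero component onto the centralizer. No coordinatization theorem is needed, and none of our proofs depends on an outside result.

Several ingredients are borrowed. The triple $E,H,F$, the submodules generated by elements of $A$, and the formulas for the operations come from \cite{EO}. The calculus with $\ad E$ and $\ad F$ is that of elementary $\frsl_2$-theory (see \cite{Jac58} for prime characteristic). Reading identities off the bracket of a graded Lie algebra is a classical device \cite{Tits62}, \cite{Kan73}, \cite{Allison76}; a recent instance, for the axiom \textbf{(JT6)} below, is \cite[Section 3]{Smet}.

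\smallskip

Section \ref{se:dicyclic} constructs $\frg(A)$, supplying the verification omitted in \cite[Theorem 5.3]{EO} and a small correction to the definition. The $BC_1$-grading is obtained in Section \ref{se:BC1}, and the $J$-ternary algebra in Section \ref{se:Jternary}.

\smallskip

The ground field $\bF$ is arbitrary of characteristic $\ne 2,3$. It need not contain primitive cube roots of $1$, and dimensions may be infinite.

\section{The Lie algebra of a dicyclic ternary algebra}\label{se:dicyclic}

\begin{definition}[{\cite[Definition 5.2]{EO}}]
A \emph{dicyclic ternary algebra} is a vector space $A$ with an anticommutative bilinear product $x*y$, a trilinear product $\{x,y,z\}$, and an automorphism $x\mapsto\bar x$ of both products whose square is the identity, subject to the following identities:
\begin{description}
\item[(D1)] $\{x,z,y\}-\{y,z,x\}=(\bar x*\bar y)*\bar z$,
\item[(D2)] $\{u,\bar v,x*y\}+\{v,u,x\}*y+x*\{v,u,y\}=0$,
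\item[(D3)] $\{x,y*z,w\}+\{y,z*x,w\}+\{z,x*y,w\}=0$,
\item[(D4)] $\{\bar x*\bar y,z,w\}+\{\bar y*\bar z,x,w\}+\{\bar z*\bar x,y,w\}=0$,
\item[(D5)] $\{u,v,\{x,y,z\}\}=\{\{u,v,x\},y,z\}-\{x,\{v,\bar u,y\},z\}+\{x,y,\{u,v,z\}\}$.
\end{description}
We write $A_i=\{x\in A:\bar x=(-1)^ix\}$ for $i=0,1$.
\end{definition}

Let $M=\iota_1(A)\oplus\iota_2(A)$ be the sum of two copies of $A$. Define endomorphisms $\tau(u,v)$ and $\theta$ of $M$ by
\begin{equation}\label{eq:tau}
\begin{aligned}
\tau(u,v)\iota_1(x)&=\iota_1(\{u,v,x\}),&\qquad \theta\iota_1(x)&=\iota_2(x),\\
\tau(u,v)\iota_2(x)&=-\iota_2(\{v,\bar u,x\}),& \theta\iota_2(x)&=\iota_1(\bar x).
\end{aligned}
\end{equation}
They satisfy
\begin{gather}
\theta\tau(u,v)\theta^{-1}=-\tau(\bar v,u),\label{eq:thetatau}\\
[\tau(u,v),\tau(x,y)]=\tau(\{u,v,x\},y)-\tau(x,\{v,\bar u,y\}).\label{eq:tautau}
\end{gather}
Indeed, \eqref{eq:thetatau} is immediate from \eqref{eq:tau}, and \eqref{eq:tautau} restricted to $\iota_1(A)$ is \textbf{(D5)}. Conjugation by $\theta$ turns \eqref{eq:tautau} into the same equation for $(\bar v,u,\bar y,x)$, so it holds on $\iota_2(A)$ as well.

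Thus the span $\tau(A,A)$ of the $\tau(u,v)$ is a Lie algebra of operators on $M$. Extend its bracket to an anticommutative bracket on
\[
\frg(A)=\tau(A,A)\oplus\iota_1(A)\oplus\iota_2(A)
\]
by $[t,m]=t(m)$ for $t\in\tau(A,A)$ and $m\in M$, and by
\begin{gather*}
[\iota_1(x),\iota_1(y)]=\iota_2(x*y),\qquad
[\iota_2(x),\iota_2(y)]=\iota_1(\overline{x*y}),\\
[\iota_1(x),\iota_2(y)]=\tau(x,y).
\end{gather*}
Let $\theta$ act on $\tau(A,A)$ by conjugation.

\begin{proposition}[{cf.\ \cite[Theorem 5.3]{EO}}]\label{pr:Lie}
$\frg(A)$ is a Lie algebra, and $\theta$ is an automorphism of it with $\theta^4=1$.
\end{proposition}
\begin{proof}
By \eqref{eq:tau} and \eqref{eq:thetatau}, $\theta$ preserves the bracket and $\theta^4=1$. The Jacobi identity holds when two of its arguments are in $\tau(A,A)$, because this is a Lie algebra of operators on $M$. Up to permutations and $\theta$, four cases remain:
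\begin{itemize}
\item For $\tau(u,v),\iota_1(x),\iota_2(y)$ it is \eqref{eq:tautau}.
\item For $\tau(v,u),\iota_1(x),\iota_1(y)$ it is \textbf{(D2)}.
\item For $\iota_1(x),\iota_1(y),\iota_2(z)$ it is \textbf{(D1)}.
\item For $\iota_1(x),\iota_1(y),\iota_1(z)$ it reads $\sum_{\text{cyclic}}\tau(x,y*z)=0$. On $\iota_1(A)$ this is \textbf{(D3)}, and on $\iota_2(A)$ it is \textbf{(D4)} for $\bar x,\bar y,\bar z$.\qedhere
\end{itemize}
\end{proof}

The summands $\tau(A,A)$, $\iota_1(A)$, $\iota_2(A)$ form a $\bZ_3$-grading, with degrees $0,1,2$, and each is stable under $\theta^2$. For $n\in\bZ$, let $\frg_{[n]}$ consist of the elements $X$ of degree $n$ modulo $3$ with $\theta^2X=(-1)^nX$. These subspaces depend only on $n$ modulo $6$ and form a $\bZ_6$-grading. We have $\theta\frg_{[n]}=\frg_{[-n]}$ and
\begin{equation}\label{eq:Z6}
\frg_{[-2]}=\iota_1(A_0),\quad \frg_{[-1]}=\iota_2(A_1),\quad
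\frg_{[1]}=\iota_1(A_1),\quad \frg_{[2]}=\iota_2(A_0).
\end{equation}

\begin{remark}\label{re:definition}
In \cite{EO}, $\tau(u,v)$ denotes only the operator $\{u,v,.\}$ on $A$. For general $A$ this does not determine the action on $\iota_2(A)$. For instance, take a basis $p,q,r$, with $\bar x=-x$ and $A*A=0$, and let $\{p,q,p\}=r$ be the only nonzero triple product of basis elements. Then \textbf{(D1)}--\textbf{(D5)} hold and $\{q,p,.\}=0$, but $\tau(q,p)\iota_2(p)=\iota_2(r)$. For this reason we let $\tau(u,v)$ act on both copies, as is done for triple systems in \cite{YO84}. Under \eqref{eq:unit} the two definitions agree, by the last assertion of Theorem \ref{th:BC1}.
\end{remark}

\section{Dicyclic algebras and $BC_1$-gradings}\label{se:BC1}

As in \cite{EO}, a Lie algebra is \emph{$BC_1$-graded of type $C_1$} if it has a subalgebra isomorphic to $\frsl_2(\bF)$ under which it is a direct sum of adjoint, natural (two-dimensional) and trivial modules.

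From now on $A\ne0$ is a dicyclic ternary algebra and $e\in A_0$ satisfies \eqref{eq:unit}, so that $e\ne 0$. Put
\[
H=\tau(e,e),\qquad E=-\iota_2(e),\qquad F=\iota_1(e).
\]
Then $[E,F]=H$, $[H,E]=2E$ and $[H,F]=-2F$, so these elements span a copy of $\frsl_2(\bF)$. We write their adjoint actions by juxtaposition: $EX=[E,X]$, $EFX=[E,[F,X]]$, and so on. In particular $EF-FE=H$. For $n\in\bZ$ set
\[
\frg_n=\{X\in\frg_{[n]}: HX=nX\}.
\]
Then $[\frg_m,\frg_n]\subseteq\frg_{m+n}$, $E\in\frg_2$ and $F\in\frg_{-2}$. Also $\theta\frg_n=\frg_{-n}$, because $\theta(H)=-H$.

\begin{lemma}\label{le:five}
We have $\frg_n=\frg_{[n]}$ for $n=\pm1,\pm2$, $\frg_n=0$ for $n=\pm3,\pm4$, and $\frg_0=\tau(A,A)$. Hence
\[
\frg(A)=\frg_{-2}\oplus\frg_{-1}\oplus\frg_0\oplus\frg_1\oplus\frg_2
\]
is a $\bZ$-grading.
\end{lemma}
\begin{proof}
By \eqref{eq:tau} and \eqref{eq:Z6}, the first assertion restates the first two conditions in \eqref{eq:unit}. It gives $\frg_4\subseteq\frg_{[-2]}=\frg_{-2}$ and $\frg_5\subseteq\frg_{[-1]}=\frg_{-1}$. In each case two eigenvalues of $H$ differ by $6\neq 0$, so $\frg_4=\frg_5=0$.

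The third condition says that $FE\frg_1=0$, since
\[
FE\iota_1(x)=[\iota_1(e),\tau(x,e)]=-\iota_1(\{x,e,e\}).
\]
Let $X\in\frg_3$. Then $EX\in\frg_5=0$, so $EFX=HX=3X$. As $FX\in\frg_1$,
\[
9X=E(FE)(FX)=0.
\]
Thus $\frg_3=0$, and applying $\theta$ we get $\frg_{-3}=\frg_{-4}=0$. Finally,
\[
\frg_0\subseteq\tau(A,A)=[\frg_{-2}+\frg_1,\frg_{-1}+\frg_2]\subseteq\frg_{-3}+\frg_0+\frg_3=\frg_0.\qedhere
\]
\end{proof}

By the lemma, $E$ annihilates $\frg_1$ and $\frg_2$, and $F$ annihilates $\frg_{-1}$ and $\frg_{-2}$. On these spaces the relation $EF-FE=H$ becomes
\begin{equation}\label{eq:EF}
EF=n\ \text{ on }\frg_n,\qquad FE=n\ \text{ on }\frg_{-n}\qquad(n=1,2).
\end{equation}

\begin{theorem}[{\cite[Theorem 6.6]{EO}}]\label{th:BC1}
Let $A\neq0$ be a dicyclic ternary algebra with an element $e\in A_0$ satisfying \eqref{eq:unit}. Then $\frg(A)$ is $BC_1$-graded of type $C_1$. More precisely, as a module for $\frsl_2(\bF)=\bF E+\bF H+\bF F$,
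\[
\frg(A)\cong\bigl(\frsl_2(\bF)\otimes A_0\bigr)\oplus\bigl(\bF^2\otimes A_1\bigr)\oplus\frd,
\]
where $\frd=\{X\in\frg_0:EX=FX=0\}$. Moreover, $\tau(A,A)$ acts faithfully on $\iota_1(A)$.
\end{theorem}
\begin{proof}
By \eqref{eq:EF}, the maps $F:\frg_1\to\frg_{-1}$ and $E:\frg_{-1}\to\frg_1$ are mutually inverse. So $\frg_1\oplus\frg_{-1}$ is the direct sum of the natural modules $\bF x+\bF Fx$, where $x$ runs through a basis of $\frg_1=\iota_1(A_1)$.

For $X\in\frg_0$ consider
\[
X-\tfrac12EFX=X-\tfrac12FEX.
\]
By \eqref{eq:EF}, $F$ annihilates the left side and $E$ annihilates the right side, so this element lies in $\frd$. Hence $\frg_0=E\frg_{-2}+\frd$, and the sum is direct because $FE=2$ on $\frg_{-2}$. Since $EF=2$ on $\frg_2$, we also get $\frg_2=E\frg_0=E^2\frg_{-2}$.

For $a\in\frg_{-2}$ we have
\[
Fa=0,\quad F(Ea)=2a,\quad F(E^2a)=EF(Ea)=2Ea,\quad E^3a=0.
\]
So if $a\neq0$, the elements $a,Ea,E^2a$ span an adjoint module, in which they correspond to $F,H,-2E$. These formulas also show that, as $a$ runs through a basis of $\frg_{-2}=\iota_1(A_0)$, the elements $Ea$ and $E^2a$ run through bases of $E\frg_{-2}$ and $E^2\frg_{-2}=\frg_2$. This gives the decomposition.

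Finally, suppose that $X\in\frg_0$ annihilates $\iota_1(A)=\frg_{-2}\oplus\frg_1$. Then $FX=0$, so $X=X-\frac12EFX\in\frd$. Therefore $X$ also annihilates $E^2\frg_{-2}\oplus F\frg_1=\iota_2(A)$, and $X=0$.
\end{proof}

\section{The $J$-ternary algebra}\label{se:Jternary}

\begin{definition}[{see \cite[(3.12)]{ABG}, \cite[Definition 2.2]{CE}}]
Let $(J,\cdot)$ be a Jordan algebra with unity $1$, acting bilinearly on a vector space $T$ so that $1\bullet x=x$ and
\begin{equation}\label{eq:module}
2(a\cdot b)\bullet x=a\bullet(b\bullet x)+b\bullet(a\bullet x).
\end{equation}
A skew symmetric bilinear map $\form{.}{.}:T\times T\to J$ and a trilinear product $\ptriple{.,.,.}$ on $T$ make $(J,T)$ a \emph{$J$-ternary algebra} if, for all $a\in J$ and $x,y,z,w,v\in T$:
\begin{description}
\item[(JT1)] $2a\cdot\form{x}{y}=\form{a\bullet x}{y}+\form{x}{a\bullet y}$,
\item[(JT2)] $a\bullet\ptriple{x,y,z}=\ptriple{a\bullet x,y,z}-\ptriple{x,a\bullet y,z}+\ptriple{x,y,a\bullet z}$,
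\item[(JT3)] $\ptriple{x,y,z}=\ptriple{z,y,x}-\form{x}{z}\bullet y$,
\item[(JT4)] $\ptriple{x,y,z}=\ptriple{y,x,z}+\form{x}{y}\bullet z$,
\item[(JT5)] $\form{\ptriple{x,y,z}}{w}+\form{z}{\ptriple{x,y,w}}=\form{x}{\form{z}{w}\bullet y}$,
\item[(JT6)] $\ptriple{x,y,\ptriple{z,w,v}}=\ptriple{\ptriple{x,y,z},w,v}+\ptriple{z,\ptriple{y,x,w},v}+\ptriple{z,w,\ptriple{x,y,v}}$.
\end{description}
\end{definition}

We keep the setting of Section \ref{se:BC1}. In what follows $a,b\in A_0$ and $x,y,z,w,v\in A_1$. The operations to be considered are
\begin{equation}\label{eq:operations}
\begin{aligned}
a\cdot b&=-\tfrac12\{a,e,b\},&\qquad \form{x}{y}&=-\tfrac12(e*x)*(e*y),\\
a\bullet x&=\{a,e,x\},& \ptriple{x,y,z}&=-\tfrac12\{x,e*y,z\}.
\end{aligned}
\end{equation}
Identify $A$ with $\iota_1(A)$, so that $A_0=\frg_{-2}$ and $A_1=\frg_1$, and put
\[
h_a=Ea=\tau(a,e),\qquad x'=Fx=\iota_2(e*x),\qquad L_{x,y}=-\tfrac12[x,y'].
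\]
Then \eqref{eq:operations} reads
\begin{equation}\label{eq:brackets}
\begin{aligned}
a\cdot b&=-\tfrac12[h_a,b],&\qquad \form{x}{y}&=-\tfrac12[x',y'],\\
a\bullet x&=[h_a,x],& \ptriple{x,y,z}&=-\tfrac12[[x,y'],z]=[L_{x,y},z].
\end{aligned}
\end{equation}
The elements $Ex$, $Fx'$, $[a,b]$ and $[a,x']$ vanish by Lemma \ref{le:five}. By \eqref{eq:EF}, $x\mapsto x'$ is a bijection $\frg_1\to\frg_{-1}$ with inverse $E$. A few more brackets are needed.

\begin{lemma}\label{le:brackets}
The following relations hold:
\begin{gather}
[a,x]=(a\bullet x)',\qquad [h_a,x']=-(a\bullet x)',\label{eq:h}\\
L_{x,y}-L_{y,x}=h_{\form{x}{y}}=-\tfrac12F[x,y],\label{eq:skew}\\
[L_{x,y},z']=\ptriple{y,x,z}',\qquad [L_{x,y},a]=\form{y}{a\bullet x}.\label{eq:L}
\end{gather}
\end{lemma}
\begin{proof}
We have $E[a,x]=[h_a,x]=a\bullet x$ and $0=E[a,x']=[h_a,x']+[a,x]$, which give \eqref{eq:h}. Equation \eqref{eq:skew} is $-\frac12$ times
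\[
[x,y']+[x',y]=E[x',y']=F[x,y].
\]
Using these and $FL_{y,x}=\form{y}{x}$, we obtain
\begin{gather*}
\ptriple{y,x,z}'=[\form{y}{x},z]+[L_{y,x},z']=[h_{\form{x}{y}}+L_{y,x},z']=[L_{x,y},z'],\\
[L_{x,y},a]=-\tfrac12[[x,a],y']=\tfrac12[(a\bullet x)',y']=\form{y}{a\bullet x}.\qedhere
\end{gather*}
\end{proof}

\begin{theorem}[{\cite[Corollary 6.7]{EO}}]\label{th:JT}
Under the hypotheses of Theorem \ref{th:BC1}, the operations \eqref{eq:operations} make $(A_0,A_1)$ a $J$-ternary algebra, and $e$ is the unity of $A_0$.
\end{theorem}
\begin{proof}
Applying $E$ to $[a,b]=0$ gives $a\cdot b=b\cdot a$. Since $h_e=H$, we have $e\cdot a=a$ and $e\bullet x=x$. The skew symmetry of $\form{.}{.}$ is clear.

Five of the axioms are instances of the Leibniz rule. In each row below, apply the derivation to the relation, and evaluate it on each factor by \eqref{eq:brackets}, \eqref{eq:h} and \eqref{eq:L}:
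\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
derivation&relation&result\\ \hline
$\ad h_a$&$(b\bullet x)'=[b,x]$&\eqref{eq:module}\\
$\ad h_a$&$\form{x}{y}=-\frac12[x',y']$&\textbf{(JT1)}\\
$\ad h_a$&$\ptriple{x,y,z}=-\frac12[[x,y'],z]$&\textbf{(JT2)}\\
$\ad L_{y,x}$&$\form{z}{w}=-\frac12[z',w']$&\textbf{(JT5)}\\
$\ad L_{x,y}$&$\ptriple{z,w,v}=-\frac12[[z,w'],v]$&\textbf{(JT6)}
\end{tabular}
\end{center}
For example, the first row gives $-(a\bullet(b\bullet x))'=-2((a\cdot b)\bullet x)'+(b\bullet(a\bullet x))'$.

Axiom \textbf{(JT4)} is the first equality in \eqref{eq:skew}, bracketed with $z$. The second equality and \eqref{eq:h} give
\[
F[[x,z],y']=-2[h_{\form{x}{z}},y']=2(\form{x}{z}\bullet y)'.
\]
As $F$ is injective on $\frg_1$, the Jacobi identity now yields \textbf{(JT3)}:
\[
\ptriple{x,y,z}-\ptriple{z,y,x}=-\tfrac12[[x,z],y']=-\form{x}{z}\bullet y.
\]

Only the Jordan identity is left. Write $a^2=a\cdot a$ and $k_a=E^2a$, and note that $Ek_a=0$. Apply $E$ and $E^2$ to $[a,h_a]=2a^2$, and $E^2$ to $[a,a^2]=0$, to get
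\[
[a,k_a]=2h_{a^2},\qquad [h_a,k_a]=2k_{a^2},\qquad
[k_a,a^2]+[a,k_{a^2}]=-2[h_a,h_{a^2}].
\]
Consequently
\[
2[h_a,h_{a^2}]=[h_a,[a,k_a]]=-2[a^2,k_a]+2[a,k_{a^2}]=-4[h_a,h_{a^2}].
\]
Since $6\ne0$, the elements $h_a$ and $h_{a^2}$ commute. Acting on $b\in A_0$, this says that $a\cdot(a^2\cdot b)=a^2\cdot(a\cdot b)$.
\end{proof}

\begin{remark}
From \eqref{eq:brackets} on, only the grading of Lemma \ref{le:five} and the triple $E,H,F$ were used. The same proof therefore produces the $J$-ternary algebra $(\frg_{-2},\frg_1)$ of any graded Lie algebra $\frg_{-2}\oplus\dots\oplus\frg_2$ with elements $E\in\frg_2$ and $F\in\frg_{-2}$ such that $[E,F]$ acts as $n$ on $\frg_n$. That conclusion goes back to Allison \cite{Allison76}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Allison76}
B.~N. Allison, \emph{A construction of Lie algebras from $J$-ternary algebras}, Amer. J. Math. \textbf{98} (1976), 285--294.

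\bibitem{ABG}
B.~N. Allison, G.~Benkart and Y.~Gao, \emph{Lie algebras graded by the root systems $BC_r$, $r\geq 2$}, Mem. Amer. Math. Soc. \textbf{158} (2002), no.~751.

\bibitem{CE}
I.~Cunha and A.~Elduque, \emph{$J$-ternary algebras, structurable algebras, and Lie superalgebras}, Rev. Real Acad. Cienc. Exactas Fis. Nat. Ser. A-Mat. \textbf{120} (2026), article 59; arXiv:2506.18486.

\bibitem{EO}
A.~Elduque and S.~Okubo, \emph{Special Freudenthal-Kantor triple systems and Lie algebras with dicyclic symmetry}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{141} (2011); arXiv:1004.1125. All references are to the arXiv version of April 2010.

\bibitem{Hein75}
W.~Hein, \emph{A construction of Lie algebras by triple systems}, Trans. Amer. Math. Soc. \textbf{205} (1975), 79--95.

\bibitem{Jac58}
N.~Jacobson, \emph{A note on three dimensional simple Lie algebras}, J. Math. Mech. \textbf{7} (1958), 823--831.

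\bibitem{KO}
N.~Kamiya and S.~Okubo, \emph{Symmetry of Lie algebras associated with $(\epsilon,\delta)$ Freudenthal-Kantor triple systems}, arXiv:1303.0072.

\bibitem{Kan73}
I.~L. Kantor, \emph{Models of exceptional Lie algebras}, Soviet Math. Dokl. \textbf{14} (1973), 254--258.

\bibitem{Smet}
M.~Smet, \emph{Semisimplifying Frank Lie algebras}, arXiv:2602.15577.

\bibitem{Tits62}
J.~Tits, \emph{Une classe d'alg\`ebres de Lie en relation avec les alg\`ebres de Jordan}, Indag. Math. \textbf{24} (1962), 530--535.

\bibitem{YO84}
K.~Yamaguti and A.~Ono, \emph{On representations of Freudenthal-Kantor triple systems $U(\epsilon,\delta)$}, Bull. Fac. School Ed. Hiroshima Univ. Part II \textbf{7} (1984), 43--51.

\end{thebibliography}

\end{document}
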